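\documentclass[aps,prd,amsmath,amssymb,nofootinbib]{revtex4}

\begin{document}

\title{Average expansion rate of an inhomogeneous Universe
to all orders in the density contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An inhomogeneous Universe does not expand at exactly the rate that the
Friedmann equation assigns to its average density. On slices comoving with the
matter the mean difference is known at second order in perturbation theory, and
it has been argued that higher orders are larger or even divergent. We
calculate the difference in full general relativity, for closed spatial
sections and arbitrary density contrast. The only weak-field assumption is that
there are slices of uniform expansion whose lapse is uniform to within a
fraction $\epsilon$. The result is a closed formula in the kinetic and
gravitational energies per unit mass, with an explicitly bounded remainder of
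second order in $\epsilon$ and the kinetic energy. From it we also obtain the
leading fourth-order term of the perturbation series. For Gaussian
cold-dark-matter perturbations this term is ultraviolet finite and acts as a
negative cosmological constant.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Much of what we know about the contents of the Universe is inferred from its
expansion rate, by way of the Friedmann equation. That equation is derived for
matter spread uniformly through space, whereas the matter we observe is
strongly clustered. Whether clustering changes the average expansion enough to
affect the inferred dark energy is an old question, and it is still debated
\cite{recent}.

Kolb, Matarrese, Notari, and Riotto \cite{KMNR} calculated the change at second
order in perturbation theory. They averaged the expansion $\theta$ of
irrotational dust over comoving slices and compared it with $3H$, where $H$ is
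the Friedmann rate at the averaged density. For a large volume they found the
ensemble mean
\begin{equation}
\frac{\overline{\langle\delta\theta\rangle}}{3H}
=-\frac{25}{24}\,a^2H^2\int_0^\infty\frac{dk}{k^3}\,\Delta^2(k,a),
\label{kmnr}
\end{equation}
where $\Delta^2$ is the dimensionless linear matter power spectrum. They also
found that the variance is sensitive to super-Hubble modes, whose effect was
later shown to reduce to a local spatial curvature \cite{superH}.

The short wavelengths have proved harder. Equation (\ref{kmnr}) is of order
$v^2$, with $v$ the peculiar velocity, but each further order can bring a factor
of the density contrast $\delta$. This led to the proposal that the series
becomes large once structures form \cite{Notari,KMR}. The fourth-order term has
been estimated as $\langle v^2\rangle\langle\delta^2\rangle$, which diverges in
the ultraviolet \cite{CU,ACDK}.

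Several results reach into the nonlinear regime. In Newtonian gravity the
effect vanishes in a periodic box \cite{BE}. Green and Wald \cite{GW} constrained
the effective stress-energy of a limiting background metric, although the
bearing of their theorem on comoving averages has been disputed \cite{B11}. On
the slices of the Poisson gauge, weak-field calculations give a correction set
by the kinetic plus potential energy \cite{BNSZ,ACDK}; Ref.\ \cite{ACDK} leaves
open the relation to comoving slices in the nonlinear regime. Comoving averages
have been studied in spherical and planar models \cite{symm}, and the change of
an average under a small tilt of the slices has been bounded \cite{MH}. The work
closest to ours is that of R\"as\"anen \cite{Rasanen}. Assuming that all metric
perturbations, their first derivatives, and the velocities are small, he showed
that the average expansion rate stays close to that of the background. His
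argument does not give the value of the correction, and its error estimate
contains a term of order $v^2\delta$, which is the kind of term in question.

In this paper we obtain the value of the correction, with an error bound that
does not involve $\delta$. For a matter-dominated Universe the leading part of
the result is
\begin{equation}
\frac{\langle\delta\theta\rangle}{3H}\simeq
\frac{E}{2}-\frac{3}{2}K_V-\frac{1}{3H}\frac{dK_V}{d\tau}.
\label{preview}
\end{equation}
Here $\tau$ is proper time, $E$ is the total peculiar energy per unit rest mass,
and $K_V\simeq\langle v^2\rangle/2$ is the kinetic energy per unit mass averaged
by volume. The exact statement is Eqs.\ (\ref{main}) and (\ref{rbound}). Of the
metric we require only that one scalar, the lapse of the slices of uniform
expansion, be nearly uniform. The derivatives of the lapse, the spatial metric,
and the velocities need not be small.

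Section \ref{sec:formalism} introduces the two slicings and states the
assumptions. In Section \ref{sec:main} we derive the formula and bound its
terms. In Section \ref{sec:spectrum} we return to perturbation theory, recover
Eq.\ (\ref{kmnr}), and calculate the next term. After the conclusions, one
appendix gives the fourth-order algebra and another tests the result on exact
solutions.

\section{The nonperturbative formalism}\label{sec:formalism}

In this section we define the averages and the energies that enter the result.
We set $c=1$ and $\kappa^2=8\pi G$, and allow a cosmological constant
$\Lambda\geq0$. The spacetime is smooth and globally hyperbolic. Its spatial
sections are compact, connected, and without boundary, and all averages extend
over a whole section. The case to keep in mind is a periodic box, which may be
much larger than the Hubble radius.

\subsection{Comoving slices}

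Irrotational dust has four-velocity $u_\mu=-\partial_\mu\tau$, where $\tau$ is
proper time. Let $\Sigma_\tau$ be a slice of constant $\tau$, $V(\tau)$ its
proper volume, and $\langle\cdots\rangle$ the proper-volume average over it.
With $\theta=\nabla_\mu u^\mu$ and $M$ the conserved rest mass
\cite{Buchert,KMNR},
\begin{equation}
\langle\theta\rangle=\frac{d\ln V}{d\tau},\qquad
\langle\rho\rangle=\frac{M}{V}.
\label{defs}
\end{equation}
Extending the definitions of Ref.\ \cite{KMNR} to include $\Lambda$, we write
\begin{equation}
3H^2\equiv\kappa^2\langle\rho\rangle+\Lambda,\qquad
\Omega\equiv\frac{\kappa^2\langle\rho\rangle}{3H^2},\qquad
\langle\delta\theta\rangle\equiv\langle\theta\rangle-3H .
\end{equation}

These definitions can be continued past shell crossing, when the matter has
become a general collection of massive particles. Choose an early slice
$\Sigma_{\tau_0}$, and let $\tau-\tau_0$ be the longest proper time from that
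slice to a given event. While the flow has a single stream this is the same
$\tau$ as before. In general it is locally Lipschitz, and at every event the
maximum is attained by a geodesic \cite{AGH}. We then take $u^\mu$ to be the
tangent to these geodesics, so that $u_\mu=-\partial_\mu\tau$ almost
everywhere,\footnote{Where $\tau$ is differentiable, maximality gives
$w^\mu\partial_\mu\tau\geq1$ for every future unit timelike $w^\mu$, with
equality for $w^\mu=u^\mu$. This forces $\partial_\mu\tau=-u_\mu$.}
and we use Eq.\ (\ref{defs}) as a definition. Except where we say otherwise,
Section \ref{sec:main} covers this case too, with relations holding for almost
every $\tau$ and time derivatives understood as distributions.

\subsection{Slices of uniform expansion}

As a reference we use slices $S_t$ whose unit normal $n^\mu$ has a spatially
constant expansion, $\nabla_\mu n^\mu=\Theta(t)$. Such slices, and the conformal
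method used below, are standard tools \cite{York}, and they have been applied to
the averaging problem before \cite{Reiris}. In coordinates that follow the
normals,
\begin{equation}
ds^2=-N^2dt^2+h_{ij}\,dx^idx^j,\qquad \partial_t\sqrt h=N\Theta\sqrt h .
\label{adm}
\end{equation}
We denote the volume average over $S_t$ by $\langle\cdots\rangle_t$ and fix the
rate of $t$ by $\langle N\rangle_t=1$. If $a^3(t)$ is the volume of $S_t$, then
$3\dot a/a=\Theta$. We also define $\bar\rho(t)=M/a^3$.

Let $D_i$, ${\cal R}$, and $A_{ij}$ be the covariant derivative, scalar
curvature, and shear of $S_t$, with $A^2=A_{ij}A^{ij}$. Let $\rho_n$ and $\Pi$ be
the energy density and the trace of the stress in the frame of $n^\mu$. The
energy constraint and the Raychaudhuri equation are
\begin{subequations}
\begin{eqnarray}
{\cal R}+\tfrac23\Theta^2-A^2&=&2\kappa^2\rho_n+2\Lambda, \label{constraint}\\
\dot\Theta&=&D^2N-N\left[\tfrac13\Theta^2+A^2
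+\tfrac12\kappa^2(\rho_n+\Pi)-\Lambda\right]. \label{ray}
\end{eqnarray}
\end{subequations}

To average the curvature, let $\lambda$ be the lowest eigenvalue of
$-8D^2+{\cal R}$. Its eigenfunction is positive and may be written
$e^{\psi/2}$, so that
\begin{equation}
{\cal R}=\lambda+4D^2\psi+2D_i\psi D^i\psi .
\label{eigen}
\end{equation}
The average of Eq.\ (\ref{constraint}) is then, exactly,
\begin{equation}
\tfrac13\Theta^2=\kappa^2\bar\rho\,(1+E)+\Lambda,\qquad E=K+W+{\cal G},
\label{friedmann}
\end{equation}
where
\begin{equation}
K=\frac{\langle\rho_n\rangle_t}{\bar\rho}-1,\qquad
W=-\frac{\langle D_i\psi D^i\psi\rangle_t}{\kappa^2\bar\rho},\qquad
{\cal G}=\frac{\langle A^2\rangle_t-\lambda}{2\kappa^2\bar\rho}.
\label{energies}
\end{equation}

Each term has a simple meaning. The first is the mass-weighted mean of the
Lorentz factor minus one, that is, the kinetic energy per unit mass. If $h_{ij}$
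is $e^{-2\phi}$ times a flat metric, then $\lambda=0$ and $\psi=\phi$ up to a
constant, so $W$ generalizes the Newtonian potential energy. The term ${\cal G}$
contains the rest: the shear, the energy of gravitational waves, and any
background curvature. The metric $e^{2\psi}h_{ij}$ has scalar curvature
$\lambda e^{-2\psi}$, and a three-torus admits no metric of positive scalar
curvature \cite{SY}. In a periodic box we therefore have $\lambda\leq0$ and
${\cal G}\geq0$.

The average of Eq.\ (\ref{ray}) is
\begin{equation}
3\frac{\ddot a}{a}=\Lambda-\left\langle NA^2
+\tfrac12\kappa^2N(\rho_n+\Pi)\right\rangle_t ,
\label{accel}
\end{equation}
and comparison with the derivative of Eq.\ (\ref{friedmann}) gives
\begin{equation}
\frac{dE}{d\ln a}=1+E-\frac{1}{\bar\rho}
\left\langle N\left(\rho_n+\Pi+2A^2/\kappa^2\right)\right\rangle_t .
\label{LI}
\end{equation}
In the Newtonian limit the right-hand side is $E-3K-2W=-2K-W$, and we recover
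the Layzer--Irvine equation \cite{Layzer}. Equation (\ref{friedmann}) is thus an
exact version of the weak-field result of Refs.\ \cite{BNSZ,ACDK}. It does not
yet say anything about comoving averages.

\subsection{Assumptions}

We consider a period $0<t_i\leq t\leq t_f$, to the future of $\Sigma_{\tau_0}$,
and assume the following for some $\epsilon\leq10^{-2}$.
\begin{enumerate}
\item[(i)] The slices $S_t$ exist, with $\sqrt{3\Lambda}<\Theta\leq3/t$.
\item[(ii)] On the initial slice, $|\tau-t_i|\leq\epsilon t_i$.
\item[(iii)] Everywhere, $|N-1|\leq\epsilon$.
\end{enumerate}
The upper limit in (i) says that the age does not exceed the Hubble time. For
$\Lambda=0$ it need only be imposed at $t_i$, because Eq.\ (\ref{accel}) gives
$d(3/\Theta)/dt\geq1$. In a flat Friedmann model with $\Lambda$ it holds as long
as $\Omega>0.27$. Condition (ii) concerns the initial data. Condition (iii) is
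the weak-field assumption. As we will see in Section \ref{sec:second}, $N-1$ is
the Newtonian potential inside the Hubble radius and is suppressed by $(k/aH)^2$
outside it. Away from compact objects one expects $\epsilon\sim10^{-4}$.
Appendix \ref{app:exact} exhibits exact solutions that obey (i)--(iii) with
arbitrarily small $\epsilon$ and arbitrarily large density contrast.

\section{Computation of $\langle\delta\theta\rangle/3H$ to all orders}
\label{sec:main}

The comoving metric becomes strongly distorted when structures form, so we avoid
using it. Instead we describe $\Sigma_\tau$ as a surface in the coordinates of
Eq.\ (\ref{adm}). Write $u^\mu=\Gamma(n^\mu+v^\mu)$, with
$\Gamma=(1-v^2)^{-1/2}$, and define
\begin{equation}
K_V(\tau)\equiv\langle\Gamma\rangle-1 .
\end{equation}

We first locate the surface. Along a line of constant $x^i$ we have
$d\tau/dt=N\Gamma\geq1-\epsilon$. Along a flow line of $u^\mu$ we have
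$d\tau/dt=N/\Gamma\leq1+\epsilon$. Every event is joined to the initial slice by
a line of each kind, so condition (ii) gives
\begin{equation}
|\tau-t|\leq\epsilon t,
\label{times}
\end{equation}
however large the velocities may be. For
$(1+\epsilon)t_i\leq\tau\leq(1-\epsilon)t_f$, which is the range we consider,
$\Sigma_\tau$ is therefore a graph $t=t_\tau(x)$ lying between
$t_-=\tau/(1+\epsilon)$ and $t_+=\tau/(1-\epsilon)$. Over this surface $a^3(t)$
varies by at most a factor $e^{\xi}$, where
\begin{equation}
\xi\equiv\int_{t_-}^{t_+}\Theta\,dt\leq3\ln\frac{1+\epsilon}{1-\epsilon}
\leq6.01\,\epsilon .
\label{xi}
\end{equation}
Inside $\langle\cdots\rangle$, functions of $t$ such as $\Theta$ and $\bar\rho$
are evaluated at $t_\tau(x)$.

The metric induced on the graph is $h_{ij}-v_iv_j$, with
$v_i=N\partial_it_\tau$. Hence
\begin{equation}
dV=\frac{\sqrt h}{\Gamma}\,d^3x,\qquad
\frac{\partial t_\tau}{\partial\tau}=\frac{1}{N\Gamma},\qquad
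V(1+K_V)=\int d^3x\,\sqrt{h(t_\tau(x),x)} .
\label{graph}
\end{equation}
By Eq.\ (\ref{adm}), the derivative of the last integral is
$\int d^3x\,\Theta\sqrt h/\Gamma=V\langle\Theta\rangle$. We obtain the exact
relation\footnote{This is Gauss's theorem for $n^\mu$, a case of the
differentiation rule in Eq.\ (2.4) of Ref.\ \cite{MH}.}
\begin{equation}
\langle\theta\rangle=\frac{\langle\Theta\rangle}{1+K_V}
-\frac{d}{d\tau}\ln(1+K_V).
\label{gauss}
\end{equation}
It remains to express $\langle\Theta\rangle$ in terms of $\langle\rho\rangle$.
Replacing $t$ by $\tau$ would make an error of order $\epsilon$, which exceeds
the effect we are after. We now show in three steps that the terms linear in
$\epsilon$ cancel.

First consider the density. The function $m(t,x)=\sqrt h/a^3$ satisfies
\begin{equation}
\int d^3x\;m=1,\qquad \partial_t\ln m=(N-1)\Theta .
\label{m}
\end{equation}
Thus $\ln m(t_\tau(x),x)$ differs from $\ln m(t_-,x)$ by at most $\epsilon\xi$.
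Since $V\langle\Gamma\bar\rho\rangle=M\int d^3x\,m(t_\tau(x),x)$, it follows that
\begin{equation}
\langle\Gamma\bar\rho\rangle=e^{r_1}\langle\rho\rangle,\qquad
|r_1|\leq\epsilon\xi .
\label{r1}
\end{equation}

Next we remove the factor $\Gamma$. Because $\Gamma-1\geq0$ and
$\bar\rho/\langle\bar\rho\rangle$ lies between $e^{-\xi}$ and $e^{\xi}$, we have
$\langle\Gamma\bar\rho\rangle=\langle\bar\rho\rangle(1+K_Ve^z)$ for some
$|z|\leq\xi$. On this range the $z$ derivative of $\ln(1+K_Ve^z)$ is at most
$e^\xi K_V/(1+K_V)$. Therefore
\begin{equation}
\langle\bar\rho\rangle=e^{r_1+r_2}\frac{\langle\rho\rangle}{1+K_V},\qquad
|r_2|\leq\xi e^\xi\frac{K_V}{1+K_V}.
\label{r2}
\end{equation}

Finally we average the square root of Eq.\ (\ref{friedmann}), noting that
$1+E>0$ by (i). Replacing $E(t)$ by its minimum on $[t_-,t_+]$ can only lower the
average, and replacing it by its maximum can only raise it. By continuity there
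is a time $t_*$ in this interval such that, with $E_*=E(t_*)$,
\begin{equation}
\langle\Theta\rangle=\langle Y\rangle,\qquad
Y\equiv\left[3\kappa^2\bar\rho\,(1+E_*)+3\Lambda\right]^{1/2}.
\end{equation}
The extreme values $Y_1\leq Y_2$ of $Y$ on $\Sigma_\tau$ obey
$Y_2/Y_1\leq e^{\xi/2}$. Averaging $(Y_2-Y)(Y-Y_1)\geq0$ gives Kantorovich's
inequality,
\begin{equation}
\langle Y^2\rangle\leq(Y_1+Y_2)\langle Y\rangle-Y_1Y_2
\leq\frac{(Y_1+Y_2)^2}{4Y_1Y_2}\langle Y\rangle^2
\leq\cosh^2(\xi/4)\,\langle Y\rangle^2 .
\end{equation}
Since also $\langle Y\rangle^2\leq\langle Y^2\rangle$, we find
\begin{equation}
\langle\Theta\rangle=e^{-r_3}
\left[3\kappa^2\langle\bar\rho\rangle(1+E_*)+3\Lambda\right]^{1/2},\qquad
0\leq r_3\leq\frac{\xi^2}{32}.
\label{r3}
\end{equation}

We now insert Eq.\ (\ref{r2}) in Eq.\ (\ref{r3}). Both terms under the root are
nonnegative, so the factor $e^{r_1+r_2}$ multiplies the root by
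$e^{\omega(r_1+r_2)/2}$ with $0\leq\omega\leq1$, and $\omega=1$ if $\Lambda=0$.
Equation (\ref{gauss}) then gives our main result,
\begin{equation}
\boxed{\;1+\frac{\langle\delta\theta\rangle}{3H}
=\frac{e^{r}}{1+K_V}\left[1+\Omega\,\frac{E_*-K_V}{1+K_V}\right]^{1/2}
-\frac{1}{3H}\frac{d}{d\tau}\ln(1+K_V)\;}
\label{main}
\end{equation}
where $|t_*-\tau|\leq\epsilon t_*$ and $r=\omega(r_1+r_2)/2-r_3$. Using Eq.\
(\ref{xi}),
\begin{equation}
|r|\leq4.2\,\epsilon^2+3.2\,\epsilon\,\frac{K_V}{1+K_V}.
\label{rbound}
\end{equation}

No term has been dropped, and the constants do not depend on the density
contrast, on the size of the structures, or on the size of the box. For
$\epsilon=10^{-4}$ and $K_V\leq\epsilon$ the remainder is below $10^{-7}$. When
the energies are small, Eq.\ (\ref{main}) becomes
\begin{equation}
\frac{\langle\delta\theta\rangle}{3H}
=\frac{\Omega}{2}E_*-\left(1+\frac{\Omega}{2}\right)K_V
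-\frac{1}{3H}\frac{d}{d\tau}\ln(1+K_V)
+O\!\left(\epsilon^2+K_V^2+E_*^2\right),
\label{small}
\end{equation}
again with a purely numerical constant in the remainder. For $\Omega=1$ this is
Eq.\ (\ref{preview}).

\subsection{Bounds on the energies}

We next check that the terms in Eq.\ (\ref{main}) do not conceal a growth with
the density contrast.

Consider first $K_V$. Along a line of constant $x^i$ we have
$d\tau/\Gamma=N\,dt$. Between the slices $\tau_1$ and $2\tau_1$, Eq.\
(\ref{times}) therefore gives
\begin{equation}
\int_{\tau_1}^{2\tau_1}\left(1-\frac1\Gamma\right)d\tau
\leq\tau_1-(1-\epsilon)\left(\frac{2\tau_1}{1+\epsilon}
-\frac{\tau_1}{1-\epsilon}\right)\leq4\epsilon\tau_1 .
\label{line}
\end{equation}
By Eq.\ (\ref{graph}), $K_V/(1+K_V)$ is the mean of $1-1/\Gamma$ with a weight
proportional to $\sqrt h=a^3m$. The factor $a^3$ varies over $\Sigma_\tau$ by at
most $e^\xi$. With $t_0=\tau_1/(1+\epsilon)$ we have
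$\int_{t_0}^{t_+}\Theta\,dt\leq3\ln2+6.01\epsilon<2.2$, so by Eq.\ (\ref{m}) the
factor $m$ is within $e^{\pm2.2\epsilon}$ of $m(t_0,x)$. The normalized weight is
thus at most $e^{\xi+4.4\epsilon}m(t_0,x)\leq1.11\,m(t_0,x)$. Integrating Eq.\
(\ref{line}) against $m(t_0,x)$, we find
\begin{equation}
\frac{1}{\tau_1}\int_{\tau_1}^{2\tau_1}\frac{K_V}{1+K_V}\,d\tau\leq4.5\,\epsilon .
\label{KVbound}
\end{equation}
On average, then, small velocities follow from the condition on the lapse.

Now consider $E$. Its part $K$ is limited by the largest speed of the matter.
For $W$, suppose that $\lambda\leq0$, as in a periodic box. Equations
(\ref{constraint}), (\ref{eigen}), and (\ref{friedmann}) imply
$4D^2e^{\psi/2}\geq-\kappa^2\bar\rho(1+E)e^{\psi/2}$. We multiply by
$e^{-\psi_{\min}/2}-e^{-\psi/2}\geq0$ and integrate by parts, obtaining
\begin{equation}
0\leq-W\leq(1+E)\left\langle e^{(\psi-\psi_{\min})/2}-1\right\rangle_t .
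\end{equation}
In a weak field $|W|$ is thus at most about half the depth of the deepest
potential well. The part ${\cal G}$ cannot be bounded by $\epsilon$, since an
open Friedmann model has $N=1$. However, particles have $\Pi\geq0$ and
$\langle\rho_n\rangle_t\geq\bar\rho$, so Eqs.\ (\ref{accel}) and (\ref{LI}) give
\begin{equation}
3\frac{\ddot a}{a}\leq\Lambda-\frac{1-\epsilon}{2}\kappa^2\bar\rho,\qquad
\frac{d}{da}\left(\frac{E+\epsilon}{a}\right)\leq0 .
\label{decel}
\end{equation}
Thus $E+\epsilon$ can grow no faster than $a$, like a curvature term. To imitate
a positive cosmological constant it would have to grow as $a^3$.

\subsection{Bounds on the acceleration and on the instantaneous rate}

The deceleration in Eq.\ (\ref{decel}) carries over to the comoving scale factor
$a_V=V^{1/3}$. On $\Sigma_\tau$ we have
$|\ln[a(t)/a(\tau)]|\leq|\ln(t/\tau)|\leq1.006\,\epsilon$. Equation (\ref{r1})
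then gives $a_V(\tau)=a(\tau)\,e^{r'}(1+K_V)^{-1/3}$ with
$|r'|\leq1.03\,\epsilon$. Together with Eq.\ (\ref{KVbound}), this implies
$\int_{\tau_1}^{2\tau_1}|a_V/a-1|\,d\tau\leq6\epsilon\tau_1$. Let $f\geq0$ be any
smooth weight supported in $(\tau_1,2\tau_1)$. Two integrations by parts give
\begin{equation}
\int f\,\ddot a_V\,d\tau\leq
\int f\,a\left[\frac{\Lambda}{3}-\frac{1-\epsilon}{6}\kappa^2\bar\rho\right]d\tau
+6\,\epsilon\,\tau_1\,a(2\tau_1)\max|\ddot f| .
\label{nogo}
\end{equation}
Averaged over a cosmological time, the acceleration of the comoving volume can
exceed the Friedmann value only by an amount of order $\epsilon$. Unlike the
theorem of Ref.\ \cite{GW}, this statement concerns a single spacetime and needs
no bound on derivatives of the metric.\footnote{A related qualitative result is
that constant lower bounds on the timelike Ricci curvature survive uniform
limits of metrics \cite{MRS}.}

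For a smooth single stream we can also bound the rate at each instant.
Differentiating $\Gamma=-u^\mu n_\mu$ along the geodesic flow gives
\begin{equation}
-u^\mu\partial_\mu\Gamma=P\equiv\Gamma^2\left(\tfrac13\Theta v^2+A_{ij}v^iv^j
+v^iD_i\ln N\right),
\end{equation}
so Eq.\ (\ref{gauss}) is equivalent to
$\langle\Gamma\theta\rangle=B\equiv\langle\Theta+P\rangle$. The difference
between $\langle\theta\rangle$ and $B$ is $-\langle(\Gamma-1)\theta\rangle$, a
term of the type $Hv^2\delta$. But $\theta$ can be large with only one sign. The
Raychaudhuri equation for dust gives $d\theta/d\tau\leq\Lambda-\theta^2/3$, and
so preserves the familiar bound
$\theta\leq\theta_+\equiv\sqrt{3\Lambda}\coth(\sqrt{\Lambda/3}\,\tau)$, or
$\theta\leq3/\tau$ for $\Lambda=0$ \cite{Rasanen06}. Suppose this bound holds
initially. Then
\begin{equation}
\langle\theta\rangle-B+K_V\theta_+
=\left\langle(1-1/\Gamma)\,\Gamma(\theta_+-\theta)\right\rangle
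\end{equation}
is the average of a nonnegative quantity. Since $1-1/\Gamma\leq v_{\max}^2$,
\begin{equation}
0\leq\langle\theta\rangle-B+K_V\theta_+\leq
v_{\max}^2\left[(1+K_V)\theta_+-B\right].
\label{instant}
\end{equation}
Only velocities and first derivatives of the metric appear here. The derivation
does not use the uniformity of $\Theta$, so it applies to the Poisson gauge as
well. For dust on closed slices it removes the factor of $\delta$ from the
estimate of the average expansion rate in Ref.\ \cite{Rasanen}.

\section{Evaluation in terms of the matter power spectrum}\label{sec:spectrum}

We now expand the exact result in perturbation theory. We take $\Lambda=0$, a
large periodic box, and growing scalar modes. Unlike the preceding section, this
one is an order-by-order calculation, and we make no claim about the convergence
of the series.

\subsection{Second order}\label{sec:second}

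Consider a Fourier mode of the peculiar potential $\varphi$, and define
\begin{equation}
y=\frac{k^2}{a^2H^2}\propto a,\qquad b=\frac{y}{y+9/2},
\end{equation}
so that $y(1-b)=9b/2$ and $db/d\ln a=b(1-b)$. On comoving slices the linear
perturbations are $\delta=-2y\varphi/3$ and $\theta^{(1)}=-H\delta$.

Let $s=\tau-t$, so that $v_i=-\partial_is$. The expansion of the dust can be
written both as $\Theta(t)+D_iv^i=2/t+yH^2s$ and as
$2/\tau+\theta^{(1)}=2/t-9H^2s/2+\theta^{(1)}$. Equating the two gives
$s=tb\varphi$. The lapse is $N=1+\partial_ts$. The density contrast on $S_t$ is
$\delta-3Hs$, which fixes $\psi$ through $4D^2\psi=6H^2(\delta-3Hs)$. The shear
is that of the dust minus the traceless part of $D_iv_j$, so its amplitude is
$\theta^{(1)}-yH^2s$. The results are
\begin{equation}
\psi=\frac{5-2b}{3}\varphi,\qquad N-1=b\psi,\qquad
A^i{}_j=3Hb\varphi\left(\frac{k^ik_j}{k^2}-\frac13\delta^i_j\right).
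\end{equation}
As stated earlier, $N-1$ tends to $\varphi$ for $k\gg aH$ and is of order
$y\varphi$ for $k\ll aH$.

The eigenvalue $\lambda$ does not contribute at this order, because the
first-order metric is conformally flat and the first variation of $\lambda$
vanishes on a flat torus. In units of its mean square potential, each mode then
contributes
\begin{equation}
K=K_V=\frac29yb^2,\qquad W=-\frac{y}{27}(5-2b)^2,\qquad {\cal G}=b^2 ,
\end{equation}
and therefore
\begin{equation}
\frac E2-\frac32K_V-\frac13\frac{dK_V}{d\ln a}
=-\frac{25}{54}y+\frac{b^2}{6}(13-4b).
\label{second}
\end{equation}

We can also evaluate the remainder. From Eq.\ (\ref{m}),
$r_1=-\langle3Hs(N-1)\rangle$, which is $-2b^2(5-2b)/3$ per mode. The term $r_2$
is of third order. The term $r_3$ is half the variance of $\ln Y$, whose
perturbation is $3Hs/2=b\varphi$. Hence $r=r_1/2-r_3=-b^2(13-4b)/6$, which
cancels the last term of Eq.\ (\ref{second}). What is left is $-25y/54$. Since
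$y\varphi^2=9\delta^2/4y$, the sum over modes is exactly Eq.\ (\ref{kmnr}), for
wavelengths both inside and outside the Hubble radius. The calculation also
shows that the power $\epsilon^2$ in Eq.\ (\ref{rbound}) cannot be improved.

\subsection{Fourth order}

At order $n$ in $\varphi$ we keep the terms with the most spatial derivatives,
namely $2n-2$. These are the terms of type $v^2\delta^{n-2}$ on which the
arguments of Refs.\ \cite{Notari,KMR,CU} rest; the others are suppressed by
powers of $(aH/k)^2$. Equivalently, we work to first order in $1/c^2$. In the
usual post-Newtonian counting $N-1$ and $A^i{}_j/H$ are of order $1/c^2$, and
$h_{ij}$ is conformally flat up to terms of order $1/c^4$. Thus $r$ and ${\cal G}$
drop out, and $K$, $K_V$, and $W$ take their Newtonian values. Equation
(\ref{LI}) becomes $d(aE)/da=-K$, and Eq.\ (\ref{small}) becomes
\begin{equation}
\frac{\langle\delta\theta\rangle}{3H}
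=-\frac{1}{2a}\int_0^aK\,da'
-\frac{1}{3a^{7/2}}\frac{d}{da}\left(a^{9/2}K_V\right).
\label{newton}
\end{equation}
This sums all terms of type $v^2\delta^{n-2}$. Its integral against
$a^{7/2}da$, taken from $a=0$, is negative. In that sense the sign of Eq.\
(\ref{kmnr}) persists in the nonlinear regime.

The $n$th-order parts of $K$ and $K_V$ scale as $a^{n-1}$, so
\begin{equation}
\frac{\langle\delta\theta\rangle^{(n)}}{3H}
=-\frac{1}{2n}K^{(n)}-\frac{2n+7}{6}K_V^{(n)} .
\label{nth}
\end{equation}
For Gaussian perturbations the odd orders have zero mean. In Appendix
\ref{app:fourth} we show that $\overline{K^{(4)}}=(88/49)a^2H^2\overline{I_2}$ and
$\overline{K_V^{(4)}}=(4/49)a^2H^2\overline{I_2}$, where $\overline{I_2}$ is the
double integral below. Equation (\ref{nth}) then gives
\begin{equation}
\frac{\overline{\langle\delta\theta\rangle^{(4)}}}{3H}
=-\frac37\,a^2H^2\int_0^\infty\frac{dk}{k^3}\,\Delta^2(k,a)
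\int_0^k\frac{dq}{q}\,\Delta^2(q,a)\,F(q/k),
\label{fourth}
\end{equation}
with
\begin{equation}
F(x)=\frac12\int_{-1}^1\frac{(1-\mu^2)^2\,d\mu}{1+x^2+2x\mu}
=\frac{(1+x^2)(14x^2-3-3x^4)}{48x^4}+\frac{(1-x^2)^4}{32x^5}\ln\frac{1+x}{1-x}.
\label{F}
\end{equation}
The kernel has $F(0)=8/15$ and $F(1)=1/3$. It obeys $0<F\leq2/3$, because
$1+x^2+2x\mu\geq1-\mu^2$.

The estimate $\langle v^2\rangle\langle\delta^2\rangle$ corresponds to extending
the inner integral in Eq.\ (\ref{fourth}) to infinity. It pairs a
long-wavelength velocity with a short-wavelength density, and this pairing is
absent from the actual result. The reason is that a large-scale flow carries
small structures along without altering them. For cold dark matter with a
Harrison--Zel'dovich spectrum, $\Delta^2\propto\ln^2k$ at large $k$ \cite{BBKS}.
The outer integrand then falls as $k^{-3}\ln^5k$, and no cutoff is needed.

Equation (\ref{fourth}) grows as $a^3$, so it enters the Friedmann equation as a
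constant,
$\Lambda_{\rm eff}=2H\,\overline{\langle\delta\theta\rangle^{(4)}}$. Reference
\cite{KMR} pointed out that a constant term is allowed by the averaged equations
and could imitate dark energy. We find that such a term is present, but that it
is negative for every Gaussian spectrum for which the integral converges.

\section{Conclusions}

Our main result is Eq.\ (\ref{main}), with the error bound of Eq.\
(\ref{rbound}). It extends the second-order mean correction of Ref.\ \cite{KMNR}
to arbitrary density contrast, to nonzero $\Lambda$, and past shell crossing. The
terms that were expected to make the series large combine into kinetic and
binding energies per unit mass. Under the same assumptions, Eq.\ (\ref{nogo})
limits any sustained excess acceleration to order $\epsilon$. Within
perturbation theory, the next term after Eq.\ (\ref{kmnr}) is the finite and
negative expression (\ref{fourth}).

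The result has limits. We have assumed conditions (i)--(iii), and have not proved
that they follow from primordial initial data. Condition (iii) fails close to
neutron stars and black holes, which must be smoothed over. Our averages cover a
whole closed slice, so they omit the boundary terms that produce the variance in
a finite region. Nor have we treated averages over the light cone. Within these
limits, a model in which clustering imitates dark energy in the global volume
expansion must give up the nearly uniform lapse, or the slices of uniform
expansion themselves. A large density contrast is not enough.

\appendix

\section{The kinetic energies at fourth order}\label{app:fourth}

In this appendix gradients and averages $\langle\cdots\rangle_q$ refer to
Lagrangian coordinates ${\bf q}$. The comoving position of a particle is
${\bf q}+\sum_n{\bf\Psi}_n$, with ${\bf\Psi}_n\propto a^n$. Define
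\begin{equation}
\nabla^2p=-\delta^{(1)},\quad L_{ij}=\delta_{ij}\nabla^2p-p_{,ij},\quad
J_2=\tfrac12L_{ij}p_{,ij},\quad J_3=\det(p_{,ij}),\quad \nabla^2g=J_2 .
\end{equation}
The growing solution of Newtonian Lagrangian perturbation theory is \cite{LPT}
\begin{equation}
{\bf\Psi}_1=\nabla p,\qquad {\bf\Psi}_2=-\tfrac37\nabla g,\qquad
\nabla\cdot{\bf\Psi}_3=\tfrac{5}{21}L_{ij}g_{,ij}-\tfrac13J_3 .
\end{equation}
The velocity is ${\bf v}=aH\sum_nn{\bf\Psi}_n$, and the Jacobian is
$J=1+\nabla^2p+\frac47J_2+\cdots$. We need $K=\langle v^2\rangle_q/2$ and
$K_V=\langle Jv^2\rangle_q/2$.

Every fourth-order average reduces to the two quantities
\begin{equation}
I_1=\langle J_2|\nabla p|^2\rangle_q,\qquad
I_2=\langle|\nabla g|^2\rangle_q=-\langle gJ_2\rangle_q .
\end{equation}
To see this, note that $L_{ij}$ and the cofactor matrix
$C_{ij}=J_2\delta_{ij}-p_{,ik}L_{kj}$ have zero divergence, and that
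$C_{ij}p_{,ij}=3J_3$. Integration by parts gives
$I_1=-\langle p_{,i}p_{,ik}L_{kj}p_{,j}\rangle_q$, and then
\begin{subequations}
\begin{eqnarray}
\langle pJ_3\rangle_q&=&-\tfrac13\langle C_{ij}p_{,i}p_{,j}\rangle_q
=-\tfrac23I_1,\\
\langle pL_{ij}g_{,ij}\rangle_q&=&\langle gL_{ij}p_{,ij}\rangle_q=-2I_2,\\
\langle\nabla^2p\,\nabla p\cdot\nabla g\rangle_q&=&
\left\langle\left(L_{ij}p_{,j}+\tfrac12\partial_i|\nabla p|^2\right)
g_{,i}\right\rangle_q=2I_2-\tfrac12I_1 .
\end{eqnarray}
\end{subequations}
It follows that $\langle{\bf\Psi}_1\cdot{\bf\Psi}_3\rangle_q
=-\langle p\,\nabla\cdot{\bf\Psi}_3\rangle_q=\frac{10}{21}I_2-\frac29I_1$, and so
\begin{subequations}
\begin{eqnarray}
\frac{K^{(4)}}{a^2H^2}&=&2\langle|{\bf\Psi}_2|^2\rangle_q
+3\langle{\bf\Psi}_1\cdot{\bf\Psi}_3\rangle_q=\frac{88}{49}I_2-\frac23I_1,\\
\frac{K_V^{(4)}-K^{(4)}}{a^2H^2}&=&\frac27I_1
+2\langle\nabla^2p\;{\bf\Psi}_1\cdot{\bf\Psi}_2\rangle_q
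=\frac57I_1-\frac{12}{7}I_2 .
\end{eqnarray}
\end{subequations}
Hence $K_V^{(4)}=a^2H^2(\frac{4}{49}I_2+\frac{1}{21}I_1)$.

Now take the Gaussian mean. For two density modes whose directions have cosine
$\mu$, the kernel of $J_2$ is $(1-\mu^2)/2$ and that of $|\nabla p|^2$ is
$-\mu/k_1k_2$. The disconnected part of $\overline{I_1}$ vanishes because
$\overline{J_2}=0$. The connected part is odd in $\mu$ and vanishes as well. For
$I_2$ the two connected pairings give
\begin{equation}
\overline{I_2}=\frac12\int\frac{dk_1}{k_1}\frac{dk_2}{k_2}\,
\Delta^2(k_1,a)\Delta^2(k_2,a)\int_{-1}^1\frac{d\mu}{2}\,
\frac{(1-\mu^2)^2}{k_1^2+k_2^2+2k_1k_2\mu}.
\end{equation}
Restricting to $k_2<k_1$ and doubling yields the integral in Eq.\
(\ref{fourth}).

\section{$\langle\delta\theta\rangle$ in a family of exact solutions}
\label{app:exact}

Here we show that our assumptions are compatible with arbitrarily large density
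contrast, and we check the result by an independent calculation in that regime.

Consider the Lema\^{\i}tre--Tolman--Bondi dust solution with $\Lambda=0$ and a
simultaneous big bang,
\begin{equation}
ds^2=-d\tau^2+\frac{(\partial_\chi R)^2}{1+2{\cal E}(\chi)}\,d\chi^2
+R^2d\Omega_2^2,\qquad
\frac12\dot R^2-\frac{{\cal M}(\chi)}{R}={\cal E}(\chi).
\end{equation}
Take ${\cal M}\propto\chi^3$. Let ${\cal E}/\chi^2$ be smooth and even, negative at
the center, and zero beyond some radius. The exterior is then Einstein--de
Sitter, so the ball can be placed in a periodic box. The density becomes
unbounded in a finite time. By ending the time interval shortly before this
happens, we can make the density contrast as large as we please.

Now scale all lengths by $\ell$, ${\cal M}$ by $\ell^3$, and ${\cal E}$ by
$\ell^2$. This gives a new solution with the same density history. In fixed
coordinates on the torus its metric is $-d\tau^2+\ell^2\gamma_{ij}dX^idX^j$,
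where $\gamma_{ij}$ is smooth in $\ell^2$ through $\ell^2=0$. A surface
$\tau=t+\ell^2f(X)$ has expansion
\begin{equation}
\Theta=\frac{1}{\sqrt\gamma}\left[\partial_\tau(\sqrt\gamma\,\Gamma)
+\partial_i(\sqrt\gamma\,\Gamma\gamma^{ij}f_{,j})\right],\qquad
\Gamma=(1-\ell^2\gamma^{ij}f_{,i}f_{,j})^{-1/2}.
\end{equation}
At $\ell=0$ this reads $\nabla_\gamma^2f-\Theta=-\theta$. The left-hand side is an
isomorphism from pairs $(f,\Theta)$, with $f\in C^{2,\alpha}$ of zero mean and
$\Theta$ constant, onto $C^\alpha$. For small $\ell$, the implicit function
theorem therefore gives slices of uniform expansion that depend smoothly on $t$
and $\ell^2$ over the whole interval. Their lapse is
$\Gamma(1+\ell^2\partial_tf)=1+O(\ell^2)$, and $\Theta=2/t+O(\ell^2)$. After
normalizing $t$, conditions (i)--(iii) hold with $\epsilon=O(\ell^2)$.

For these solutions we can find $\langle\delta\theta\rangle$ directly. To order
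$\ell^2$, the volume and the rest mass equal their Einstein--de Sitter values
multiplied by $1-\langle{\cal E}\rangle$ and $1-\langle{\cal E}\rangle_M$
respectively, where the subscript denotes a mass-weighted average. Thus
\begin{equation}
\frac{\langle\delta\theta\rangle}{3H}=\frac12\langle{\cal E}\rangle_M
-\frac12\langle{\cal E}\rangle-\frac13\frac{d\langle{\cal E}\rangle}{d\ln a}
+O(\ell^4).
\label{ltb}
\end{equation}
On the right-hand side we may use $H=2/3\tau$ and flat-space averages. Write
$\dot R=HR+v$, $v=-\partial_Rs$, and ${\cal M}/R=H^2R^2/2+R\,\partial_R\phi$, with
$s$ and $\phi$ vanishing outside the ball. Then
${\cal E}=HRv+v^2/2-R\,\partial_R\phi$ and $\nabla^2_R\phi=3H^2\delta/2$.
Integrating by parts,
\begin{equation}
\langle{\cal E}\rangle=3H\langle s\rangle+K_V+3\langle\phi\rangle,\qquad
\langle{\cal E}\rangle_M=H\langle Rv\rangle_M+K+W+3\langle\phi\rangle,
\end{equation}
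and $\langle\phi\rangle=H^2\langle R^2\delta\rangle/4$. The Bernoulli and
continuity equations give
\begin{equation}
\frac{d\langle s\rangle}{d\tau}=K_V+\langle\phi\rangle,\qquad
\frac{d\langle\phi\rangle}{d\ln a}=-\langle\phi\rangle
+\frac12H\langle Rv\rangle_M .
\end{equation}
On substitution in Eq.\ (\ref{ltb}), the terms in $\langle s\rangle$,
$\langle\phi\rangle$, and $\langle Rv\rangle_M$ all cancel, leaving
\begin{equation}
\frac{\langle\delta\theta\rangle}{3H}
=\frac{K+W}{2}-\frac32K_V-\frac13\frac{dK_V}{d\ln a}+O(\ell^4).
\end{equation}
This agrees with Eq.\ (\ref{preview}) at every value of the density contrast.

\end{document}
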